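\documentclass[letterpaper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\universal}{Universal}

\title{Near-Tight Time--Space Tradeoffs for Set Equality and Set Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{set equality} problem asks whether two read-only lists of $n$ values from a totally ordered universe contain the same values. With $S$ bits of working memory, sorting both lists solves it with $T=O(n^2/S)$ comparisons. The best comparison-based lower bound that we know of is $TS=\Omega(n^{3/2})$, by Patt-Shamir and Peleg [TCS'93]. Yao's near-quadratic bound for element distinctness does not close this gap. It is proved on inputs without duplicates, whereas in a yes-instance of set equality every value is duplicated. This leaves the following question:

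\begin{quote}
\emph{Can an algorithm with little memory use the equalities that it discovers to be substantially faster than sorting?}
\end{quote}

We show that it cannot. Every comparison-based algorithm for set equality or set inclusion, even a randomized one with bounded error, has $TS=\Omega(n^2/\log^4 n)$. The same bound holds for cumulative memory, which charges each step only for the memory in use at that step. We then determine the tradeoff for set equality on every duplicate structure of a yes-instance. If there are $D$ distinct values, the optimal running time is $\widetilde\Theta(n+nD/S)$, whatever their multiplicities. Finally, deterministic algorithms need $TS=\Omega(n^2/\log^4 n)$ even to tell equal sets from almost disjoint ones, which randomized algorithms do in linear time. Our proof plays a random version of the binary tree adversary in time windows of every length.
\end{abstract}

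\section{Introduction}

The input to \emph{set equality} is a pair of lists $A$ and $B$, each holding $n$ values from a totally ordered universe. The question is whether the two lists contain the same values. Its one-sided relative, \emph{set inclusion}, asks whether every value of $A$ occurs in $B$. We study both problems when the lists are read-only, values can only be compared, and working memory is scarce.

\paragraph{Complexity.}
With unlimited memory, set equality takes $\Theta(n\log n)$ comparisons, as shown by Reingold~\cite[JACM'72]{Reingold}. With $S$ bits of memory, the natural benchmark is sorting. Borodin, Fischer, Kirkpatrick, Lynch, and Tompa~\cite[JCSS'81]{BFKLT} proved that sorting in time $T$ requires $TS=\Omega(n^2)$. Pagter and Rauhe~\cite[FOCS'98]{PR} matched this for $\log n\le S\le n/\log n$. Running their algorithm on $A$ and $B$ side by side solves both of our problems with $TS=O(n^2)$.

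The lower bound for sorting measures progress by the output, so it says nothing about decision problems. For element distinctness, Borodin, Fich, Meyer auf der Heide, Upfal, and Wigderson~\cite[SICOMP'87]{BFMUW} instead counted comparisons between values of adjacent rank, and obtained $TS=\Omega(n^{3/2}\sqrt{\log n})$. Yao~\cite[FOCS'88]{Yao} raised this to $TS\ge n^{2-O(1/\sqrt{\log n})}$. Patt-Shamir and Peleg~\cite[TCS'93]{PP} carried Yao's bound over to set disjointness, union, and intersection. For set equality and set inclusion they obtained only $TS=\Omega(n^{3/2})$, and we know of no later improvement. Chakrabarti and Chen~\cite{CC} proved a quadratic tradeoff for the related task of pairing up equal cards, but in a model that allows only equality tests.

\paragraph{Faster algorithms outside the comparison model.}
If the values are polynomially bounded integers and neither list repeats a value, then a random fingerprint decides set equality in linear time with $O(\log n)$ bits. Such tests go back to Wegman and Carter~\cite[JCSS'81]{WC}. For element distinctness, Beame, Clifford, and Machmouchi~\cite[FOCS'13]{BCM} used hashing to reach time $\widetilde O(n^{3/2}/\sqrt S)$. Near-quadratic lower bounds therefore have to use the restriction to comparisons.

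\paragraph{Problem statement.}
Suppose that $A$ and $B$ are random arrangements of the same $n$ distinct values. A correct algorithm must compare most values with their twins. Among $w$ inspected positions there are about $w^2/n$ pairs of twins, and this birthday count leads to the exponent $3/2$. To do better, one must show that an algorithm with little memory misses almost all twins among the positions that it inspects.

On an input without duplicates, the outcomes of comparisons among a set of positions are independent of the gaps between their values. With twins this fails. The answer ``$=$'' reveals that a gap is zero, and the algorithm may use this to choose what it reads next. We ask whether that helps: \emph{is the tradeoff for set equality near $n^{3/2}$ or near $n^2$, and how does it depend on the duplicates in the input?}

\paragraph{Universal optimality.}
For the second half of this question we use the framework of van der Hoog, Rotenberg, and Rutschmann~\cite{HRR}, which applies universal optimality~\cite[STOC'21]{HWZ} to duplicates. One fixes the graph $G$ that joins equal entries, and considers the worst case over all inputs with that graph. An algorithm then competes against algorithms designed for $G$. Their work concerns element distinctness and set intersection with unlimited memory.

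Their lower bounds come from a game on a binary tree. Each element sits at a node and moves down only when a comparison forces it to. For elements on a common root-to-leaf path, it is still undecided whether they are equal. Counting how many elements have become deep shows that an algorithm cannot have decided many such questions. Tree adversaries go back to~\cite{AK,BGLY}, and Brodal, Chaudhuri, and Radhakrishnan~\cite{BCR} used them against randomized algorithms.

\subsection{Set equality in small space}

We combine this game with a memory bound. Elements move down at random, and we restart the game at every state of the algorithm. Cutting a computation into windows and taking a union bound over their initial states is the method of~\cite{BFKLT}. Recursing on the length of the windows is due to Yao~\cite{Yao}.

Our addition is to tie the length of a window to a depth in the tree, and to track one potential through both. The potential counts pairs of inspected positions below nodes where the algorithm has made a comparison. It halves when we descend one level, and it doubles when we join two consecutive windows. Both statements hold up to a factor $1+O(1/\log n)$ and a small additive term, so the potential stays small through all levels. An equality is just a comparison whose two elements descend to the same leaf, and it needs no separate treatment.

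\paragraph{Contributions.}
We show that set equality and set inclusion require $TS=\Omega(n^2/\log^4 n)$, also for randomized algorithms (Theorems~\ref{thm:worst} and~\ref{thm:inclusion}). This is within a factor $\log^4 n$ of the upper bound. It also shows that, in logarithmic space, fingerprinting beats comparisons by a nearly linear factor.

We prove the bound for \emph{cumulative memory}, the sum over all steps of the memory in use. Beame and Kornerup~\cite[ICALP'23]{BK} proved near-quadratic bounds of this kind for sorting. We know of no earlier one for a decision problem.

For every graph $G$ of a yes-instance with $D$ distinct values, we show that the optimal running time in space $S$ is $\widetilde\Theta(n+nD/S)$. A single deterministic algorithm achieves this for all such $G$ (Theorem~\ref{thm:universal}). Finally, we show that deterministic algorithms cannot even approximate $|A\cap B|$ with substantially less than the resources of sorting (Theorem~\ref{thm:gap}).

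We do not remove the logarithmic factors, and our universal bound does not cover the graphs of no-instances.

\section{Preliminaries}

Throughout, $L=\lceil\log_2 n\rceil$ and $\eps=1/L$. We assume that $n$ is sufficiently large, and in particular that $L\ge16$.

\paragraph{Programs, time, and memory.}
A \emph{comparison branching program} is a directed acyclic graph with one source. We call its vertices \emph{states}. Every state other than a sink names two distinct positions of the input, in the same list or in different lists. It has one outgoing edge for each of the outcomes $<$, $=$, and $>$. Every sink accepts or rejects. The \emph{running time} on an input is the number of comparisons on its path.

Every state $v$ has a \emph{size} $s(v)\ge L$, and the sizes satisfy
\[
\sum_v 2^{-s(v)}\le 1 .
\]
One can think of $s(v)$ as the length of a prefix-free encoding of the memory contents. The \emph{cumulative memory} $M$ of a run is the sum of $s(v)$ over the states at which it makes a comparison. A program has \emph{space} $S\ge L$ if it has at most $2^S$ states. We may then take $s(v)=S$ for all $v$, so that $M=TS$. Such programs simulate every RAM algorithm that accesses the values only through comparisons.

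A randomized program is a distribution over programs. It must be correct with probability at least $2/3$ on every input, and we measure its time and cumulative memory in expectation. Unless stated otherwise, our lower bounds hold for randomized programs.

\paragraph{Graphs and quantities.}
As in~\cite{HRR}, the graph $G(A,B)$ has one vertex for each of the $2n$ positions and joins positions with equal values. Its components are called \emph{clusters}, and isomorphisms must preserve the two lists. We write $D$ for the number of clusters. We call $G$ \emph{matched} if every cluster meets both lists, that is, if $G$ is the graph of a yes-instance of set equality. For a program $\cA$, we let $\universal(\cA,G)$ be its largest running time on an input with $G(A,B)\cong G$.

A run \emph{touches} the positions that it compares. It \emph{confirms} a position if it compares it with another position that holds the same value.

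\paragraph{A tail bound.}
We use the following standard form of the Chernoff bound.

\begin{lemma}\label{lem:tail}
Let $X_1,X_2,\dots$ be a finite sequence of random variables in $[0,L]$ that are revealed one at a time. Suppose that $\E[X_i\mid\text{past}]\le\mu_i$, where $\mu_i$ is determined by the past. For $0<\delta\le1$ and $s>0$, except with probability $e^{-4s}$,
\[
\sum_i X_i\le(1+\delta)\sum_i\mu_i+4sL/\delta .
\]
\end{lemma}
\begin{proof}
Put $\lambda=\delta/L$. Since $0\le\lambda X_i\le\delta\le1$, we have $e^{\lambda X_i}\le1+(1+\delta)\lambda X_i$. Hence $\exp\bigl(\lambda\sum X_i-(1+\delta)\lambda\sum\mu_i\bigr)$ has expectation at most $1$. Apply Markov's inequality.
\end{proof}

\section{An algorithm for set equality}

Our upper bound is the multi-pass sorting strategy of Munro and Paterson~\cite{MP}, applied to distinct values. It does not need to know $G$.

\begin{algorithm}[H]
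\caption{\texttt{Batch Scanning}}\label{alg}
\begin{algorithmic}[1]
\Require Lists $A$ and $B$, integer $b\ge1$
\State $z\gets-\infty$
\Loop
\State Scan $A$ to find its $b$ smallest distinct values above $z$, or all of them if there are fewer
\State Do the same for $B$
\State If the two batches differ, \textbf{reject}
\State If they contain fewer than $b$ values, \textbf{accept}
\State $z\gets$ the largest value in the batches
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $S$ that exceeds a suitable constant times $\log n$, there is a deterministic program $\cA$ of space $S$ for set equality such that every graph $G$ with $D$ clusters satisfies
\[
\universal(\cA,G)\in O\Bigl(n\log n+\frac{nD\log^2n}{S}\Bigr).
\]
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} with $b=\Theta(\min\{n,S/\log n\})$. It stores values by their positions and keeps each batch in a balanced search tree. It therefore uses $O(b\log n)$ bits, and one iteration takes $O(n\log n)$ time. At the start of an iteration, the lists contain the same values up to $z$, so both answers are correct. Every iteration except the last passes $b$ distinct values, so there are at most $1+D/b$ iterations.
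\end{proof}

\section{Lower bounds for set equality}

We first bound the rate at which any program can confirm positions. We then show that a correct program has to confirm many of them.

\subsection{The tree and the random input}

Fix a matched graph $G$. We call a set of $N=2^H$ clusters \emph{uniform} if there are integers $c_A,c_B\ge1$ such that each of these clusters has between $c_A$ and $2c_A$ positions in $A$, and between $c_B$ and $2c_B$ positions in $B$. Fix such a set, and call its clusters \emph{live}. Put $c=\max\{c_A,c_B\}$, and note that $cN\le n$.

We place the live clusters on the leaves of a complete binary tree of height $H$. A node of depth $d$ has $k_d=2^{H-d}$ leaves below it. For a list $X\in\{A,B\}$, let $m_X(u)$ be the number of positions of $X$ in the clusters below the node $u$. Then $c_Xk_d\le m_X(u)\le2c_Xk_d$.

\begin{claim}\label{cl:balance}
The clusters can be placed so that $|m_X(u')-m_X(u'')|\le c_X$ for both lists $X$ and all siblings $u',u''$.
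\end{claim}
\begin{proof}
Sort the clusters by their number of positions in $A$, and pair up consecutive clusters. Send one cluster of each pair to each child of the root. The differences within the pairs sum to at most $c_A$, so $A$ is balanced however we orient the pairs. Orient them one at a time, each time against the sign of the current imbalance in $B$. That imbalance then never exceeds $c_B$. Recurse on both children.
\end{proof}

\paragraph{The strategy.}
Give the live clusters the values $1,\dots,N$ from left to right, and give the other clusters distinct negative integers. Arrange each list uniformly at random, independently of the other. The resulting input always has graph $G$. A position is \emph{live} if its cluster is, and it then lies \emph{below} every ancestor of its leaf.

The adversary answers according to this input, but we expose the input only as needed. In particular, suppose that we know the depth-$d$ node of every live position and the value of every other position. Then we can answer every comparison, except those between two positions below the same node of depth $d$.

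\begin{proposition}\label{prop:rate}
There is a constant $C$ such that the following holds if $N\ge128L^3$. On the random input, every program with cumulative memory $M$ confirms, in expectation, at most
\[
C\,cL^4\cdot\frac{\E[M]+nL}{n}+1
\]
live positions.
\end{proposition}

The program in Proposition~\ref{prop:rate} need not be correct. By averaging, it suffices to prove the proposition for a deterministic program, which we now fix.

\paragraph{Windows.}
Let $d_0$ be the depth with $8L\le2^{d_0}<16L$, and let $h$ be the depth with $4L^2\le k_h<8L^2$. Since $N\ge128L^3$, we have $d_0\le h\le L$. For $d_0\le d\le h$, put
\[
\pi_d=\frac{4ck_d}{n},\qquad w_d=\text{the largest power of two that is at most }\frac{n}{8Lck_d}.
\]
The last fraction is at least $2^d/(8L)\ge1$. Moreover,
\begin{equation}\label{eq:load}
w_{d+1}=2w_d,\qquad 2w_d\le n/2,\qquad 2w_d\pi_d\le\eps .
\end{equation}
Suppose that we have exposed the values of at most $n/2$ positions, and nothing else. Then any further position lies below a given node of depth $d$ with conditional probability at most $2ck_d/(n/2)=\pi_d$.

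The \emph{$d$-window from a state $v$} is the run of $w_d$ steps that starts at $v$. It stops early if it reaches a sink. It is defined on every input, whether or not the computation on that input visits $v$. It touches at most $2w_d$ positions.

\paragraph{The potential.}
Let $R$ be a window and $u$ a node of the tree. Let $q_R(u)$ be the number of positions below $u$ that $R$ touches. We call $u$ \emph{active} in $R$ if $R$ compares two positions below $u$. For every depth $j$, define
\[
\Phi_j(R)=\sum_{\substack{u\text{ of depth }j\\ \text{active in }R}}f(q_R(u)),
\qquad\text{where}\quad f(q)=\binom{\min\{q,L\}}{2}.
\]

\subsection{Descending one level and joining two windows}

In the next three claims, the initial states are fixed and the probability is over the input. We first show that the cap in $f$ is rarely reached. For a $d$-window $R$, call a node $u$ of depth $d$ \emph{crowded} if $q_R(u)>L$. Let $Y(R)$ be the sum of $q_R(u)$ over the crowded nodes.

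\begin{claim}\label{cl:crowded}
Let $R$ be the $d$-window from $v$. Then $Y(R)\le4s(v)$, except with probability $2^{1-4s(v)}$.
\end{claim}
\begin{proof}
Number the touched positions in order of first touch, and expose each value at that moment. A \emph{pattern} assigns disjoint sets $J_u\subseteq\{1,\dots,2w_d\}$ to the nodes $u$ of depth $d$, where each $J_u$ is empty or has more than $L$ elements. Its size is $\sum_u|J_u|$. It \emph{occurs} if, for all $u$ and all $i\in J_u$, the $i$-th touched position exists and lies below $u$.

A pattern of size $j$ occurs with probability at most $\pi_d^{\,j}$, and some pattern of size $Y(R)$ always occurs. Using~\eqref{eq:load}, $2\eps\le1/4$, and $2^d\le2^L$, we get
\[
\E\,2^{Y(R)}\le\prod_u\Bigl(1+\sum_{j>L}\binom{2w_d}{j}(2\pi_d)^j\Bigr)\le\bigl(1+4^{-L}\bigr)^{2^d}\le2 .
\]
The claim follows from Markov's inequality.
\end{proof}

Next we move the touched positions down the tree. The point is that a node becomes active before the program has learned anything about the values below it.

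\begin{claim}\label{cl:descend}
Let $R$ be the $d$-window from $v$, and put $s=s(v)$. Except with probability $e^{-4s}$, the following holds.
\begin{enumerate}
\item[(a)] If $d<h$, then $\Phi_{d+1}(R)\le\frac12(1+\eps)^2\,\Phi_d(R)+4sL^2+\frac12LY(R)$.
\item[(b)] If $d=h$, then $R$ confirms at most $4\Phi_h(R)/L^2+8sL+Y(R)$ live positions.
\end{enumerate}
\end{claim}
\begin{proof}
Expose the depth-$d$ node of every live position and the value of every other position. Conditioned on this, the values of one list below one node are arranged uniformly at random, independently for different lists and nodes.

Now run $R$. When a node $u$ of depth $d$ becomes active, and before answering that comparison, expose the values of all touched positions below $u$, one at a time. From then on, expose every further position below $u$ as soon as it is touched. This suffices to answer all comparisons. At the end, exactly $q_R(u)$ positions have been exposed below each active node $u$. We call the first $L$ exposures below each node \emph{early}. If an early exposure is the $i$-th below its node, we give it weight $i-1$. The total weight is exactly $\Phi_d(R)$.

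(a) For an early exposure below $u$, let $Z$ be the number of previously exposed positions below the same child of $u$ as the new one. Say that the new position belongs to the list $X$, and put $m=m_X(u)\ge c_Xk_d$. By Claim~\ref{cl:balance} and $k_d\ge4L^2$, it lies below a given child with conditional probability at most
\[
\frac{(m+c_X)/2}{m-L}\le\frac12\cdot\frac{1+1/k_d}{1-L/k_d}\le\frac{1+\eps}{2}.
\]
So the conditional mean of $Z$ is at most $(1+\eps)/2$ times the weight. Lemma~\ref{lem:tail} with $\delta=\eps$ gives $\sum Z\le\frac12(1+\eps)^2\Phi_d(R)+4sL^2$, except with probability $e^{-4s}$.

Every active node of depth $d+1$ has an active parent $u$. If $u$ is not crowded, then its two children contribute to $\Phi_{d+1}(R)$ at most the sum of $Z$ over the exposures below $u$. If $u$ is crowded, they contribute at most $Lq_R(u)/2$, because $f(q)\le Lq/2$. This proves (a).

(b) For an early exposure, let $Z$ be the number of previously exposed live positions with the same value. The new position takes a given value with conditional probability at most
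\[
\frac{2c_X}{c_Xk_h-L}\le\frac{4}{k_h}\le\frac1{L^2}.
\]
Lemma~\ref{lem:tail} with $\delta=1$ gives $\sum Z\le2\Phi_h(R)/L^2+4sL$, except with probability $e^{-4s}$. A confirmed live position lies below an active node of depth $h$. At most $Y(R)$ such positions lie below crowded nodes. Each of the others belongs to a pair that is counted in $\sum Z$, so there are at most $2\sum Z$ of them.
\end{proof}

When we join two windows, each may add positions below the active nodes of the other. For $d$-windows $R$ and $R'$, let $q^*(u)$ be the number of positions below $u$ that are touched by at least one of them. Put
\[
\Psi(R,R')=\sum_{\substack{u\text{ of depth }d+1\\ \text{active in }R}}f(q^*(u)).
\]

\begin{claim}\label{cl:join}
Let $d<h$, let $R$ and $R'$ be the $d$-windows from $v$ and $v'$, and put $s=s(v)+s(v')$. Except with probability $e^{-4s}$,
\[
(1-2\eps)\,\Psi(R,R')\le\Phi_{d+1}(R)+4sL .
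\]
\end{claim}
\begin{proof}
Both initial states are fixed, so we may run the two windows in either order. Run $R$ first and $R'$ second, exposing the value of each position when it is first touched. At most $2w_{d+1}\le n/2$ positions are exposed. While $R'$ runs, the sum that defines $\Psi$ grows from $\Phi_{d+1}(R)$ to $\Psi(R,R')$.

Suppose that $R'$ touches a new position. The sum changes only if this position lies below a node that is active in $R$ and currently has $q<L$ touched positions. It then grows by $q$. Since $q\ge2$ at an active node, we have $q\le2f(q)$. So the expected increase is at most $2\pi_{d+1}$ times the current sum.

There are at most $2w_d$ such steps, and the current sum never exceeds $\Psi(R,R')$. By~\eqref{eq:load}, our bounds on the expected increases add up to at most $4w_d\pi_{d+1}\Psi(R,R')\le\eps\Psi(R,R')$. Apply Lemma~\ref{lem:tail} with $\delta=1$.
\end{proof}

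\subsection{The rate of confirmation}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
We may assume that the source is not a sink. Prepend $n$ new states that repeat the first comparison and ignore its outcome. Give them size $L+1$, and increase all other sizes by one. The sizes remain admissible, the same positions are confirmed, and the cumulative memory becomes $M'\le2M+2nL$.

Call an input \emph{good} if the conclusions of Claims~\ref{cl:crowded}, \ref{cl:descend}, and~\ref{cl:join} hold for all depths, all states, and all ordered pairs of states. We have $\sum_v2^{-4s(v)}\le2^{-3L}$, and there are at most $L$ depths. So the input fails to be good with probability at most $4L\cdot2^{-3L}$. Such inputs contribute at most $2n\cdot4L\cdot2^{-3L}\le1$ to the expectation.

Fix a good input, and let $v_0,\dots,v_{t-1}$ be the states at which its computation makes comparisons. Put $s_\tau=s(v_\tau)$, and let $\varphi_d(\tau)$ be the value of $\Phi_d$ on the $d$-window from $v_\tau$. For $\tau\ge t$, the window is empty and we set both quantities to zero.

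The $(d+1)$-window from $v_\tau$ consists of the $d$-window $R$ from $v_\tau$, followed by the $d$-window $R'$ from $v_{\tau'}$, where $\tau'=\tau+w_d$. A node that is active in it is active in $R$ or in $R'$. Hence $\varphi_{d+1}(\tau)\le\Psi(R,R')+\Psi(R',R)$. The three claims and $L\ge16$ now give
\begin{align*}
\varphi_{d+1}(\tau)
&\le\frac{1}{1-2\eps}\Bigl((1+\eps)^2\,\frac{\varphi_d(\tau)+\varphi_d(\tau')}{2}+(4L^2+10L)(s_\tau+s_{\tau'})\Bigr)\\
&\le(1+5\eps)\,\frac{\varphi_d(\tau)+\varphi_d(\tau')}{2}+6L^2(s_\tau+s_{\tau'}).
\end{align*}
Put $P_d=\sum_{\tau\ge0}\varphi_d(\tau)$. Summing over $\tau$ yields
\[
P_{d+1}\le(1+5\eps)P_d+12L^2M'.
\]
There are fewer than $16L$ nodes of depth $d_0$, and each contributes at most $L^2/2$ to a potential. So $P_{d_0}\le8L^3t\le8L^2M'$. We apply the recurrence at most $L$ times, and $(1+5\eps)^L\le e^5$. Therefore $P_h\in O(L^3M')$.

By Claims~\ref{cl:crowded} and~\ref{cl:descend}(b), the $h$-window from $v_\tau$ confirms at most $4\varphi_h(\tau)/L^2+12Ls_\tau$ live positions. Summed over $\tau$, this is $O(LM')$. Every confirmed position is confirmed at some step $\tau\ge n\ge w_h$, and that step lies in $w_h$ of these windows. Since $w_h\ge n/(128cL^3)$, the computation confirms
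\[
O(LM'/w_h)=O(cL^4M'/n)
\]
live positions.
\end{proof}

\subsection{Worst-case and universal bounds}

We now use correctness. As long as a position is not confirmed, the adversary can still remove it from its cluster.

\begin{lemma}\label{lem:main}
Let $G$ be matched, and suppose that it has a uniform set of $N$ clusters. On the random input, every program for set equality has expected running time at least $n/6$ and expected cumulative memory $\Omega(nN/L^4)$.
\end{lemma}
\begin{proof}
The problem is symmetric in the two lists, so assume that $c=c_A$. Fix any arrangement $(A,B)$ and any position $p$ of $A$. Let $A'$ be $A$ with the value at $p$ increased by $1/2$. All values of $B$ are integers, so $(A',B)$ is a no-instance.

A run on $(A,B)$ that does not confirm $p$ is also the run on $(A',B)$. The program accepts the first input with probability at least $2/3$, and the second with probability at most $1/3$. Hence it confirms $p$ on $(A,B)$ with probability at least $1/3$.

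One comparison confirms at most two positions. So the expected running time is at least $n/6$, and $\E[M]\ge nL/6$. This proves the lemma if $N<128L^3$. Otherwise, we use that $A$ has at least $cN$ live positions. Proposition~\ref{prop:rate} gives
\[
\frac{cN}{3}\le C\,cL^4\cdot\frac{7\,\E[M]}{n}+1,
\]
and so $\E[M]\in\Omega(nN/L^4)$.
\end{proof}

\begin{theorem}\label{thm:worst}
Every program for set equality has cumulative memory $\Omega(n^2/\log^4n)$ on some input. In particular, time $T$ and space $S$ satisfy $TS\in\Omega(n^2/\log^4n)$. This holds even under the promise that neither list repeats a value.
\end{theorem}
\begin{proof}
Let $G$ be a perfect matching between the two lists. It has a uniform set of $N\ge n/2$ clusters with $c_A=c_B=1$. Apply Lemma~\ref{lem:main}. All inputs used in its proof satisfy the promise.
\end{proof}

\begin{theorem}\label{thm:universal}
For every matched graph $G$ with $D$ clusters and every program $\cA'$ of space $S$ for set equality,
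\[
\universal(\cA',G)\in\Omega\Bigl(n+\frac{nD}{S\log^6n}\Bigr).
\]
Hence, on all matched graphs, \texttt{Batch Scanning} is $O(\log^8n)$-competitive among programs of the same space.
\end{theorem}
\begin{proof}
Classify a cluster with $a$ positions in $A$ and $b$ positions in $B$ by the pair $(\lfloor\log_2a\rfloor,\lfloor\log_2b\rfloor)$. There are at most $(L+1)^2$ classes. The largest class contains a uniform set of $N\ge D/(2(L+1)^2)$ clusters. Apply Lemma~\ref{lem:main} with $M=TS$, and compare the result with Theorem~\ref{thm:upper}.
\end{proof}

\section{Set inclusion and approximate equality}

We close with two further consequences of Proposition~\ref{prop:rate}. The first concerns the one-sided problem.

\begin{theorem}\label{thm:inclusion}
Every program for set inclusion has cumulative memory $\Omega(n^2/\log^4n)$ on some input, and so $TS\in\Omega(n^2/\log^4n)$. This holds even under the promise that neither list repeats a value.
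\end{theorem}
\begin{proof}
Under the promise, both lists contain exactly $n$ distinct values. Then $A\subseteq B$ if and only if $A$ and $B$ are equal as sets, and Theorem~\ref{thm:worst} applies.
\end{proof}

So far, our no-instances differ from a yes-instance in a single value. For randomized programs this is needed. If $A$ and $B$ are either equal or almost disjoint, then choosing one random value of $A$ and scanning $B$ for it takes linear time and logarithmic space. Deterministic programs gain almost nothing from such a promise, because the adversary can choose the no-instance after seeing the run, as in~\cite{HRR}.

\begin{theorem}\label{thm:gap}
Let $n$ be a power of two, and suppose that neither list repeats a value. Every deterministic program that accepts when $A=B$ as sets, and rejects when $|A\cap B|\le n/100$, has cumulative memory $\Omega(n^2/\log^4n)$ on some input.
\end{theorem}
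\begin{proof}
Let $G$ be a perfect matching, and let all $n$ clusters be live, so that $c=1$. Suppose that the cumulative memory is always at most $\gamma n^2/L^4$, for a sufficiently small constant $\gamma>0$. By Proposition~\ref{prop:rate}, there is an arrangement $(A,B)$ on which the program confirms at most $n/100$ positions. The program accepts this input.

Increase the value of every unconfirmed position of $A$ by $1/2$. No such position was compared with its twin, and all other pairs of values differed by at least $1$. So every comparison of the run keeps its outcome, and the program still accepts. But the two lists now share at most $n/100$ values, a contradiction.
\end{proof}

\end{document}
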